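\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,geometry,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Prob}{\mathbb{P}}
\newcommand*{\Pcal}{\mathcal{P}}
\newcommand*{\Lcal}{\mathcal{L}}
\newcommand*{\Fcal}{\mathcal{F}}
\newcommand*{\Ucal}{\mathcal{U}}
\newcommand*{\Jcal}{\mathcal{J}}
\newcommand*{\GG}{\mathscr{G}}
\newcommand*{\II}{\mathscr{I}}
\newcommand*{\La}{\Lambda}
\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\e}{\mathrm{e}}
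\newcommand*{\one}{\mathds{1}}
\newcommand*{\Tl}{T^{(\Lambda)}}
\newcommand*{\Tn}{T^{(\Lambda_n)}}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}
\DeclareMathOperator{\dist}{dist}

\title[Free-energy dissipation in continuum: a short proof]{Birth-and-death dynamics in continuum:\\ a short proof of free-energy dissipation\\ and of the attractor property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jahnel, K\"oppl, Steenbeck and Zass proved two theorems on reversible birth-and-death dynamics in $\R^d$ with uniformly elliptic, finite-range birth rates and translation-invariant initial laws. The specific relative entropy decreases at least as fast as a Fisher information prescribes, and, if it is finite at time zero, all long-time weak limit points are Gibbs. We give a short proof of both theorems under the same hypotheses. Every passage to a limit in space, or to large times, is made on bounded local observables. As a result, the proof needs no moment estimates for particle numbers, no local Palm kernels and no generator theory.
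\end{abstract}

\maketitle

\section{Introduction}

Gibbs point processes are the equilibrium states of interacting particles in continuous space; see \cite{Der19} for an introduction. Each of them comes with a natural dynamics, in which points die at rate one and are born at a rate given by the Papangelou intensity. Spatial birth-and-death processes go back to \cite{Pre75,HS78}, their reversible measures were related to Gibbs processes in \cite{Glo81}, and the infinite-volume construction used below is that of \cite{GK06}. When several phases coexist, there is no single equilibrium to converge to. One asks instead whether the dynamics approaches the \emph{set} of Gibbs measures.

\subsection{Out-of-equilibrium dynamics}
For lattice spin systems, Holley \cite{Hol71} answered this question by using the free energy per site as a Lyapunov function, and Sullivan \cite{Sul76} gave a version of the argument based on finite-volume dynamics. Jahnel, K\"oppl, Steenbeck and Zass \cite{JKSZ25} carried Sullivan's method over to the continuum. The central obstacle there is that a bounded region can hold arbitrarily many points, so that neither the jump rates nor the boundary energies are bounded.

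In the sequel \cite{JKSZ26}, the same authors turn their dissipation inequality into an identity, for continuous interactions and initial laws with two-sided bounds on their local densities. Entropy dissipation also enters the gradient-flow theories of \cite{DHS24}, for the Poisson process, and of \cite{EHS26}, under a Dobrushin-type condition. We know of no other proof of the theorems of \cite{JKSZ25} in their full generality.

\subsection{Contributions of this work}
We reprove the two main theorems of \cite{JKSZ25}. We keep the plan of that paper, which the statement largely dictates: prove dissipation in finite volume, let the volume grow, and conclude as Holley did. The four main steps are done differently, in such a way that the unbounded number of points never has to be estimated.

\begin{enumerate}[(1)]
\item \emph{Finite-volume dissipation.} In \cite{JKSZ25}, the dynamics is extended to a $C_0$-semigroup on $L^1$, its generator is identified, densities of finite entropy are shown to lie in the domain, and the logarithm is regularized. This gives an identity, of which the theorems use one inequality. We get that inequality by writing the gap in Jensen's inequality as a non-negative integral, keeping the paths with one jump, and applying Fatou's lemma.

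\item \emph{Fisher information.} One inequality between real numbers replaces the double-layer measures and the measurable families of Palm kernels. Our test functions vanish on crowded configurations, and this makes the entropy production a supremum of expectations of \emph{bounded} local observables.

\item \emph{Specific entropy.} The superadditivity estimate of \cite{JKSZ25} has an error involving the number of points near a boundary. We leave corridors between the boxes and integrate over the points in them. The error is then a constant.

\item \emph{Limit points.} At large times the local laws are dominated, up to a vanishing error, by one fixed finite measure. Together with (2), this replaces the lower semicontinuity of the specific entropy and the entropy-based uniform integrability arguments.
\end{enumerate}

Several ingredients are borrowed. The counting of chains of births in Lemma~\ref{lem:speed} is the standard argument and is also that of \cite{JKSZ25}. That paper also obtains its lower bounds from variational formulas, and uses Poisson domination to treat stationary measures. Lemma~\ref{lem:corridor} is a continuum form of Pfister's asymptotic decoupling \cite{Pfi02}. The formula for the Jensen gap in (1) is classical, convexity of the Fisher information is a standard tool for jump processes (see e.g.\ \cite{PRST22}), and the time averaging in (4) is the argument behind Barb\u{a}lat's lemma.

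No result of \cite{JKSZ25} or \cite{JKSZ26} is used. Besides textbook measure theory, we rely on the existence of the dynamics, the GNZ equations, the Mecke formula and the Donsker--Varadhan formula, all recalled in Section~\ref{sec:setting}.

\subsection{Outline of the paper}
Section~\ref{sec:setting} contains the definitions and the theorems. In Section~\ref{sec:strategy} we state five auxiliary results and deduce the theorems from them. These results are proved in Sections~\ref{sec:graphical}--\ref{sec:fisher}. Section~\ref{sec:stationary} identifies the stationary measures.

\section{Setting and main results}\label{sec:setting}

\subsection{Point process formalism}
Let $\Omega$ be the space of locally finite counting measures on $\R^d$, with the vague topology; multiple points are allowed. We write $\La\Subset\R^d$ for bounded Borel sets, $\La_n:=[-n/2,n/2)^d$, $B_R(x)$ for closed balls, and $o$ for the origin. The restriction of $\eta\in\Omega$ to $\La$ is $\eta_\La$, and $N_\La(\eta):=\eta(\La)$. The map $\eta\mapsto\eta_\La$ has range $\Omega_\La\subset\Omega$ and generates the $\sigma$-algebra $\Fcal_\La$. An $\Fcal_\La$-measurable function is called \emph{$\La$-local}, and $\Lcal$ is the set of bounded functions that are $\La$-local for some $\La\Subset\R^d$. The shift $\theta_z$ moves every point by $-z$.

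Let $\Pcal_\theta$ be the set of translation-invariant probability measures on $\Omega$. We write $\mu[F]$ for integrals and $\mu_\La$ for marginals. The \emph{reduced Palm measure} $\mu_o^!$ of $\mu\in\Pcal_\theta$ is the measure on $\Omega$ such that, for measurable $G\ge0$,
\begin{equation}\label{eq:palm}
\int\mu(\dd\eta)\int\eta(\dd x)\,G(x,\theta_x\eta-\delta_o)=\int\dd x\;\mu_o^![G(x,\cdot)].
\end{equation}
Its total mass is the intensity $\mu[N_{\La_1}]\in[0,\infty]$.

The Poisson process of intensity one is denoted by $\pi$. It satisfies $\pi[a^{N_\La}]=\e^{(a-1)|\La|}$ for $a>0$. We use the \emph{Mecke formula} \cite[Chapter 4]{LP17} in the following form: the expected sum of a non-negative function over all $k$-tuples of distinct points of a Poisson process is its integral against the $k$-th power of the intensity measure.

\subsection{Gibbs point processes}
Let $H$ be a translation-invariant measurable energy functional on finite configurations, with birth rate
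\[
b(x,\eta):=\lim_{n\uparrow\infty}\exp\big(H(\eta_{\La_n})-H(\eta_{\La_n}+\delta_x)\big).
\]
The following hypotheses, which are those of \cite{JKSZ25}, are in force throughout.

\begin{assumptions}\label{ass}
There are constants $0<b_-\le b_+<\infty$ and $R>0$ such that, for all $x$ and $\eta$,
\[
b_-\le b(x,\eta)\le b_+,\qquad b(x,\eta)=b(o,\theta_x\eta),\qquad b(x,\eta)=b(x,\eta_{B_R(x)}).
\]
\end{assumptions}

For $\La\Subset\R^d$, $\eta=\delta_{x_1}+\dots+\delta_{x_k}\in\Omega_\La$ and $\omega\in\Omega_{\La^c}$, the conditional energy $H_\La$ is given by
\begin{equation}\label{eq:insert}
\e^{-H_\La(\eta+\omega)}=\prod_{i=1}^k b(x_i,\omega+\delta_{x_1}+\dots+\delta_{x_{i-1}}).
\end{equation}
The product telescopes, so the order of the points is irrelevant. A probability measure $\nu$ is \emph{Gibbs} if it satisfies the DLR equations: for every $\La\Subset\R^d$, given the configuration $\omega$ outside $\La$, the configuration inside has law proportional to $\e^{-H_\La(\eta+\omega)}\pi_\La(\dd\eta)$. By \cite{Geo76,NZ79}, this is equivalent to the \emph{GNZ equations}
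\begin{equation}\label{eq:GNZ}
\int\nu(\dd\eta)\int\eta(\dd x)\,G(x,\eta-\delta_x)=\int\dd x\int\nu(\dd\eta)\,b(x,\eta)\,G(x,\eta),\qquad G\ge0\text{ measurable}.
\end{equation}
The set $\GG_\theta$ of translation-invariant Gibbs measures is non-empty \cite{Der19}. We fix an arbitrary $\nu\in\GG_\theta$.

\subsection{Birth-and-death processes}

\subsubsection{Graphical representation}
Give the points of the initial configuration independent unit-exponential lifetimes. Independently, take a Poisson process of \emph{proposals} $(x,s,r,v)$ in $\R^d\times(0,\infty)^2\times[0,b_+]$, with intensity $\dd x\,\dd s\,\e^{-r}\dd r\,\dd v$. A proposal is \emph{alive} during $[s,s+r)$, and it is \emph{accepted} if $v\le b(x,X_{s-})$. The configuration $X_t$ consists of the initial points and of the locations of the accepted proposals that are alive at time $t$.

For bounded birth rates of finite range, these rules have a pathwise unique adapted solution, and this solution is a time-homogeneous Markov process \cite[Section 2, in particular Theorem 2.13]{GK06}. Its semigroup is denoted by $(T_t)_{t\ge0}$. By uniqueness, $\mu T_t\in\Pcal_\theta$ whenever $\mu\in\Pcal_\theta$. We call $\mu$ \emph{reversible} if $\mu[F\,T_tG]=\mu[G\,T_tF]$ for all $F,G\in\Lcal$ and $t\ge0$.

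\subsubsection{Finite-volume dynamics}
For $\La\Subset\R^d$, $x\in\La$ and $\eta\in\Omega_\La$, set
\[
b^\nu_\La(x,\eta):=\int\nu(\dd\omega\,|\,\eta)\,b(x,\eta+\omega),
\]
where $\nu(\cdot\,|\,\eta)$ is a regular conditional law of the configuration outside $\La$ given the one inside. Then $b^\nu_\La\le b_+$, and $b^\nu_\La(x,\cdot)=b(x,\cdot)$ if $B_R(x)\subset\La$. Conditioning \eqref{eq:GNZ} on $\Fcal_\La$ gives, for measurable $G\ge0$,
\begin{equation}\label{eq:GNZloc}
\int\nu_\La(\dd\eta)\int\eta(\dd x)\,G(x,\eta-\delta_x)=\int_\La\dd x\int\nu_\La(\dd\eta)\,b^\nu_\La(x,\eta)\,G(x,\eta).
\end{equation}
Let $X^{(\La)}$ be built from the same initial points, lifetimes and proposals as $X$, using only those located in $\La$, and with $b^\nu_\La$ in place of $b$. Finitely many proposals occur in $\La$ in finite time, so $X^{(\La)}$ is the non-explosive Markov jump process on $\Omega_\La$ with jump kernel
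\[
q(\eta,\cdot):=\int_\La\dd x\,b^\nu_\La(x,\eta)\,\delta_{\eta+\delta_x}+\int\eta(\dd x)\,\delta_{\eta-\delta_x}.
\]
Its semigroup is $(\Tl_t)_{t\ge0}$, and $\mu\Tl_t$ stands for $\mu_\La\Tl_t$.

\subsection{Entropy and Fisher information}
For finite measures, let $I(\alpha|\beta):=\alpha[\log(\dd\alpha/\dd\beta)]$ if $\alpha\ll\beta$, and $I(\alpha|\beta):=\infty$ otherwise. For probability measures, the \emph{Donsker--Varadhan formula} \cite[Corollary 4.15]{BLM13} reads
\begin{equation}\label{eq:DV}
I(\alpha|\beta)=\sup\big\{\alpha[F]-\log\beta[\e^F]\colon F\text{ bounded and measurable}\big\}.
\end{equation}
The \emph{specific relative entropy} is
\[
\II(\mu|\nu):=\liminf_{n\uparrow\infty}n^{-d}I(\mu_{\La_n}|\nu_{\La_n}).
\]
For $a,c\ge0$ let $\Phi(a,c):=(a-c)(\log a-\log c)$, with $\Phi(0,0)=0$ and with $\Phi=\infty$ if exactly one argument vanishes. The \emph{modified Fisher information} of a probability measure $\rho=f\nu_\La$ is
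\[
\Jcal_\La(\rho|\nu):=\int_\La\dd x\int\nu_\La(\dd\eta)\,b^\nu_\La(x,\eta)\,\Phi\big(f(\eta+\delta_x),f(\eta)\big),
\]
and $\Jcal_\La(\rho|\nu):=\infty$ if $\rho\not\ll\nu_\La$. Finally, the \emph{entropy production} of $\mu\in\Pcal_\theta$ is
\[
\sigma(\mu):=I\big(b(o,\cdot)\mu\,\big|\,\mu_o^!\big)+I\big(\mu_o^!\,\big|\,b(o,\cdot)\mu\big)
\]
if $\mu$ has finite intensity, and $\sigma(\mu):=\infty$ otherwise. In the first case, if $a$ and $c$ are the densities of $\mu_o^!$ and $b(o,\cdot)\mu$ with respect to their sum $\tau$, then
\begin{equation}\label{eq:sigma}
\sigma(\mu)=\tau[\Phi(a,c)]\ge0.
\end{equation}

\subsection{Main results}
The following are Theorems 2.8 and 2.9 of \cite{JKSZ25}.

\begin{theorem}[Free-energy dissipation]\label{thm:dissipation}
Under Assumptions~\ref{ass}, let $\nu\in\GG_\theta$ and $\mu\in\Pcal_\theta$.
\begin{enumerate}[(i)]
\item The function $t\mapsto\II(\mu T_t|\nu)$ is non-increasing.
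\item If $\II(\mu|\nu)<\infty$, then for all $t\ge0$,
\[
\II(\mu|\nu)-\II(\mu T_t|\nu)\ge\int_0^t\dd s\,\liminf_{n\uparrow\infty}\frac{\Jcal_{\La_n}(\mu\Tn_s|\nu)}{|\La_n|}\ge\int_0^t\dd s\,\sigma(\mu T_s)\ge0.
\]
\item $\sigma(\mu)=0$ if and only if $\mu\in\GG_\theta$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Attractor property]\label{thm:attractor}
Under Assumptions~\ref{ass}, let $\nu\in\GG_\theta$ and $\mu\in\Pcal_\theta$ with $\II(\mu|\nu)<\infty$. If $t_k\uparrow\infty$ and $\mu T_{t_k}\to\mu^*$ weakly, then $\mu^*$ belongs to $\GG_\theta$ and is reversible.
\end{theorem}

We also recover the description of the equilibria given in \cite{JKSZ25}.

\begin{corollary}\label{cor:stationary}
For $\mu\in\Pcal_\theta$, being Gibbs, being reversible, and satisfying $\mu T_t=\mu$ for all $t\ge0$ are equivalent.
\end{corollary}

\section{Proof strategy}\label{sec:strategy}

\subsection{Monotonicity of the specific relative entropy}
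We start from an inequality in finite volume, proved in Section~\ref{sec:finite}.

\begin{proposition}[Finite-volume dissipation]\label{prop:finite}
Let $\La\Subset\R^d$ and $t\ge0$. The measure $\nu_\La(\dd\eta)\Tl_t(\eta,\dd\zeta)$ is symmetric, and every probability measure $\rho$ on $\Omega_\La$ satisfies
\[
I(\rho|\nu_\La)\ge I(\rho\Tl_t|\nu_\La)+\int_0^t\dd s\,\Jcal_\La(\rho\Tl_s|\nu).
\]
\end{proposition}

Both terms on the right have to be bounded from below as $\La\uparrow\R^d$. The first is treated in Section~\ref{sec:entropy}.

\begin{proposition}\label{prop:entropy}
For $\mu\in\Pcal_\theta$ and $t\ge0$,
\[
\liminf_{n\uparrow\infty}n^{-d}I(\mu\Tn_t|\nu_{\La_n})\ge\II(\mu T_t|\nu).
\]
\end{proposition}

\subsection{The Fisher information and bounded observables}
Let $\Ucal$ be the set of $u\in\Lcal$ for which there are integers $m\ge2$ and $K$ such that $u$ is $\La_m$-local and vanishes on $\{N_{\La_m}>K\}$. With $g(y):=1+y-\e^{-y}$, define
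\[
S_u(\eta):=\int_{\La_1}\eta(\dd x)\,g\big(u(\theta_x\eta-\delta_o)\big)+\int_{\La_1}\dd x\,b(x,\eta)\,g\big(-u(\theta_x\eta)\big).
\]
If $N_{\La_1}(\eta)>K+1$ and $x\in\La_1$ is a point of $\eta$, then $\theta_x\eta-\delta_o$ has more than $K$ points in $\La_m$, because $\La_1\subset x+\La_m$. Since $g(0)=0$, the first integral is always a sum with at most $K+1$ non-zero terms. Hence $S_u\in\Lcal$. The next two results are proved in Section~\ref{sec:dual}.

\begin{lemma}[Dual formula]\label{lem:dual}
For every $\mu\in\Pcal_\theta$, we have $\sigma(\mu)=\sup_{u\in\Ucal}\mu[S_u]$.
\end{lemma}

\begin{proposition}\label{prop:fisher}
For $\mu\in\Pcal_\theta$ and $s\ge0$,
\[
\liminf_{n\uparrow\infty}n^{-d}\Jcal_{\La_n}(\mu\Tn_s|\nu)\ge\sigma(\mu T_s).
\]
\end{proposition}

At any fixed time there is almost surely no birth or death in a given bounded set, so $s\mapsto\mu T_s[S_u]$ is continuous. By Lemma~\ref{lem:dual}, $s\mapsto\sigma(\mu T_s)$ is thus lower semicontinuous, and in particular measurable.

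\begin{proof}[Proof of Theorem~\ref{thm:dissipation}]
Apply Proposition~\ref{prop:finite} to $\rho=\mu_{\La_n}$, divide by $n^d$ and take lower limits. Proposition~\ref{prop:entropy} and Fatou's lemma give, in $[0,\infty]$ and for every $\mu\in\Pcal_\theta$,
\[
\II(\mu|\nu)\ge\II(\mu T_t|\nu)+\int_0^t\dd s\,\liminf_{n\uparrow\infty}n^{-d}\Jcal_{\La_n}(\mu\Tn_s|\nu).
\]
Replacing $\mu$ by $\mu T_{t'}$ yields (i). Proposition~\ref{prop:fisher} yields (ii).

By \eqref{eq:sigma}, $\sigma(\mu)=0$ if and only if $\mu_o^!=b(o,\cdot)\mu$; note that this equality forces finite intensity. By \eqref{eq:palm} and translation invariance, the two sides of the GNZ equation \eqref{eq:GNZ} for $\mu$ are
\[
\int\dd x\int\mu_o^!(\dd\eta)\,G(x,\theta_{-x}\eta)\qquad\text{and}\qquad\int\dd x\int\mu(\dd\eta)\,b(o,\eta)\,G(x,\theta_{-x}\eta).
\]
They agree for all $G$ if and only if $\mu_o^!=b(o,\cdot)\mu$, which proves (iii).
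\end{proof}

\subsection{The attractor property}
Fix the initial law $\mu$ and $\Delta\Subset\R^d$. Let $p_\Delta(t)$ be the probability that some initial point in $\Delta$ is alive at time $t$. There are finitely many such points, so $p_\Delta(t)\to0$ as $t\uparrow\infty$. Let $M_\Delta$ be the finite measure on $\Omega_\Delta$ given by
\[
M_\Delta[F]:=\sum_{k\ge0}\frac{b_+^k}{k!}\int_{\Delta^k}\dd x_1\cdots\dd x_k\,F(\delta_{x_1}+\dots+\delta_{x_k}).
\]

\begin{lemma}[Large-time estimates]\label{lem:late}
Let $F\in\Lcal$ be $\Delta$-local and $t,h\ge0$. Then
\begin{enumerate}[(i)]
\item $\big|\mu T_{t+h}[F]-\mu T_t[F]\big|\le2\norm{F}\big(2b_+|\Delta|h+p_\Delta(t)\big)$;
\item $\mu T_t[|F|]\le M_\Delta[|F|]+\norm{F}\,p_\Delta(t)$.
\end{enumerate}
\end{lemma}

This is proved in Section~\ref{sec:graphical}. There we also show that $\norm{\Tn_tF-T_tF}\to0$ as $n\uparrow\infty$, for every $F\in\Lcal$; see Lemma~\ref{lem:speed}.

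\begin{proof}[Proof of Theorem~\ref{thm:attractor}]
Shifts are continuous, so $\mu^*\in\Pcal_\theta$. Fix $u\in\Ucal$ and an open cube $\Delta$ such that $S_u$ is $\Delta$-local. By Lemmas~\ref{lem:dual} and~\ref{lem:late}(i), for $h>0$,
\[
\mu T_t[S_u]\le\frac1h\int_t^{t+h}\dd s\,\sigma(\mu T_s)+2\norm{S_u}\big(2b_+|\Delta|h+p_\Delta(t)\big).
\]
Theorem~\ref{thm:dissipation}(ii) gives $\int_0^\infty\dd s\,\sigma(\mu T_s)\le\II(\mu|\nu)<\infty$. Letting $t\uparrow\infty$ and then $h\downarrow0$, we obtain
\begin{equation}\label{eq:limsup}
\limsup_{t\uparrow\infty}\mu T_t[S_u]\le0.
\end{equation}

The function $S_u$ need not be continuous. However, for every bounded continuous $\Delta$-local $F$, weak convergence and Lemma~\ref{lem:late}(ii) give
\[
\limsup_{k\uparrow\infty}\big|\mu T_{t_k}[S_u]-\mu^*[S_u]\big|\le(M_\Delta+\mu^*_\Delta)\big[|S_u-F|\big].
\]
Such functions $F$ form an algebra containing the constants, and they generate $\Fcal_\Delta$ because $\Delta$ is open. They are therefore dense in $L^1(M_\Delta+\mu^*_\Delta)$, and the left-hand side is zero. By \eqref{eq:limsup}, $\mu^*[S_u]\le0$ for all $u\in\Ucal$. Hence $\sigma(\mu^*)=0$ by Lemma~\ref{lem:dual}, and $\mu^*\in\GG_\theta$ by Theorem~\ref{thm:dissipation}(iii).

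It remains to see that every $\nu\in\GG_\theta$ is reversible. For $F,G\in\Lcal$ and large $n$, Proposition~\ref{prop:finite} gives $\nu[F\,\Tn_tG]=\nu[G\,\Tn_tF]$. By Lemma~\ref{lem:speed} we may let $n\uparrow\infty$.
\end{proof}

\section{Estimates from the graphical representation}\label{sec:graphical}

\subsection{Finite speed of propagation}
For $L,n\in\N$, let
\[
Z_n^L:=\{z\in L\Z^d\colon|z|_\infty\le n/2-\sqrt n\},\qquad\text{so that}\quad n^{-d}|Z_n^L|\to L^{-d}\quad\text{as }n\uparrow\infty.
\]

\begin{lemma}\label{lem:speed}
Let $F\in\Lcal$ be $\Delta$-local, $k\in\N$ and $\dist(\Delta,\La^c)>kR$. Then
\begin{equation}\label{eq:speed}
\norm{\Tl_tF-T_tF}\le2\norm{F}\,|\Delta|\,|B_R(o)|^k\,\frac{(b_+t)^{k+1}}{(k+1)!}.
\end{equation}
Consequently, for $\mu\in\Pcal_\theta$, $F\in\Lcal$ and $L\in\N$,
\begin{equation}\label{eq:bulk}
\lim_{n\uparrow\infty}n^{-d}\sum_{z\in Z_n^L}\mu\Tn_t[F\circ\theta_z]=L^{-d}\,\mu T_t[F].
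\end{equation}
\end{lemma}

\begin{proof}
Call a proposal in $\La$ \emph{disputed} if exactly one of $X$ and $X^{(\La)}$ accepts it. If $X_t$ and $X^{(\La)}_t$ differ in $\Delta$, there is a disputed proposal in $\Delta$ at a time $s\le t$. If a disputed proposal at $(x,s)$ has $B_R(x)\subset\La$, then the processes differ in $B_R(x)$ just before time $s$, so there is a strictly earlier disputed proposal in $B_R(x)$. Iterating, we find proposals at $(x_0,s_0),\dots,(x_k,s_k)$ with
\[
x_0\in\Delta,\qquad|x_{j+1}-x_j|\le R,\qquad t\ge s_0>\dots>s_k>0.
\]
By the Mecke formula, the expected number of such chains is $|\Delta||B_R(o)|^k(b_+t)^{k+1}/(k+1)!$. This proves \eqref{eq:speed}.

The function $F\circ\theta_z$ is $(z+\Delta)$-local, and $\dist(z+\Delta,\La_n^c)\to\infty$ uniformly in $z\in Z_n^L$. Since also $\mu T_t[F\circ\theta_z]=\mu T_t[F]$, \eqref{eq:bulk} follows from \eqref{eq:speed}.
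\end{proof}

\subsection{Large times}
\begin{proof}[Proof of Lemma~\ref{lem:late}]
(i) If $X_t$ and $X_{t+h}$ differ in $\Delta$, then an initial point in $\Delta$ is alive at time $t$, or a proposal in $\Delta$ has $s\in(t,t+h]$, or a proposal in $\Delta$ has $s+r\in(t,t+h]$. For each of the last two types, the expected number of proposals is at most $b_+|\Delta|h$.

(ii) The locations of the proposals in $\Delta$ that are alive at time $t$ form a Poisson process $\Pi$ of intensity $b_+(1-\e^{-t})\le b_+$. If no initial point in $\Delta$ is alive at time $t$, then $(X_t)_\Delta\subset\Pi$, and so $|F(X_t)|\le\sum_{\xi\subset\Pi}|F(\xi)|$. By the Mecke formula, this sum has expectation at most $M_\Delta[|F|]$.
\end{proof}

\section{Lower bound for the specific relative entropy}\label{sec:entropy}

Fix an integer $\ell>R$. For $m\in\N$, put
\[
L:=m+2\ell,\qquad C:=\La_L\setminus\La_m,\qquad\kappa_m:=(b_+-b_-)|C|=O(m^{d-1}).
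\]

\begin{lemma}[Decoupling across a corridor]\label{lem:corridor}
For every $\La_m$-local $G\ge0$, we have $\nu[G\,|\,\Fcal_{\La_L^c}]\le\e^{2\kappa_m}\nu[G]$ almost surely.
\end{lemma}

\begin{proof}
By the DLR equations in $\La_L$, given the configuration $\omega$ outside $\La_L$, the configuration $\eta$ in $\La_m$ has a $\pi_{\La_m}$-density proportional to
\[
W_\omega(\eta):=\int\pi_C(\dd\xi)\,\e^{-H_{\La_L}(\eta+\xi+\omega)}.
\]
In \eqref{eq:insert}, list the points of $\eta$ first. They are at distance greater than $R$ from $\omega$, so they contribute a factor $W(\eta)$ that depends on neither $\omega$ nor $\xi$. Each point of $\xi$ then contributes a factor in $[b_-,b_+]$. Integrating over $\xi$ gives
\[
\e^{(b_--1)|C|}\,W\le W_\omega\le\e^{(b_+-1)|C|}\,W.
\]
If $\gamma$ is the probability measure proportional to $W\pi_{\La_m}$, it follows that
\[
\e^{-\kappa_m}\gamma[G]\le\nu[G\,|\,\Fcal_{\La_L^c}]\le\e^{\kappa_m}\gamma[G].
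\]
Taking expectations in the first inequality gives $\gamma[G]\le\e^{\kappa_m}\nu[G]$. Insert this in the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Let $F\in\Lcal$ be $\La_m$-local, and let $F_n:=\sum_{z\in Z_n^L}F\circ\theta_z$, which is $\La_n$-local for large $n$. The cubes $z+\La_L$, $z\in Z_n^L$, are disjoint. Applying Lemma~\ref{lem:corridor} in each of them in turn, and using the translation invariance of $\nu$, we get
\[
\log\nu[\e^{F_n}]\le|Z_n^L|\big(\log\nu[\e^F]+2\kappa_m\big).
\]
Now use $F_n$ as a test function in \eqref{eq:DV}. By \eqref{eq:bulk},
\[
\liminf_{n\uparrow\infty}n^{-d}I(\mu\Tn_t|\nu_{\La_n})\ge L^{-d}\big(\mu T_t[F]-\log\nu[\e^F]-2\kappa_m\big).
\]
By \eqref{eq:DV} again, the supremum of the right-hand side over $F$ is $L^{-d}\big(I((\mu T_t)_{\La_m}|\nu_{\La_m})-2\kappa_m\big)$. Let $m\uparrow\infty$.
\end{proof}

\section{Entropy dissipation and Fisher information}\label{sec:fisher}

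\subsection{Finite-volume dissipation}\label{sec:finite}
For $a,c\ge0$ let $\Psi(a,c):=a\log(a/c)-a+c$, with $\Psi(0,c)=c$, and $\Psi(a,0)=\infty$ for $a>0$. This function is non-negative and lower semicontinuous, and $\Psi(a,c)+\Psi(c,a)=\Phi(a,c)$. If $P$ is a probability measure and $f\ge0$ satisfies $P[f\log f]<\infty$, then expanding the right-hand side shows that
\begin{equation}\label{eq:jensen}
P[f\log f]-P[f]\log P[f]=P\big[\Psi(f,P[f])\big].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Write $P_t:=\Tl_t$, and let $\lambda(\eta):=q(\eta,\Omega_\La)<\infty$ be the total jump rate.

\emph{Symmetry.} By \eqref{eq:GNZloc}, for measurable $G\ge0$,
\begin{equation}\label{eq:balance}
\iint\nu_\La(\dd\eta)q(\eta,\dd\zeta)\,G(\eta,\zeta)=\int_\La\dd x\int\nu_\La(\dd\eta)\,b^\nu_\La(x,\eta)\big(G(\eta,\eta+\delta_x)+G(\eta+\delta_x,\eta)\big).
\end{equation}
So $\nu_\La(\dd\eta)q(\eta,\dd\zeta)$ is symmetric. In particular, both its marginals are absolutely continuous with respect to $\nu_\La$, and $\nu_\La$-null sets can be ignored below. Decomposing according to the number of jumps gives
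\begin{equation}\label{eq:jumps}
P_tF(\eta_0)=\sum_{k\ge0}\int q(\eta_0,\dd\eta_1)\cdots q(\eta_{k-1},\dd\eta_k)\,w_t(\eta_0,\dots,\eta_k)\,F(\eta_k),
\end{equation}
where, with $s_0=0$ and $s_{k+1}=t$,
\[
w_t(\eta_0,\dots,\eta_k):=\int_{0<s_1<\dots<s_k<t}\dd s_1\cdots\dd s_k\,\exp\Big(-\sum_{i=0}^k(s_{i+1}-s_i)\lambda(\eta_i)\Big).
\]
Both $w_t$ and the measure $\nu_\La(\dd\eta_0)q(\eta_0,\dd\eta_1)\cdots q(\eta_{k-1},\dd\eta_k)$ are unchanged when the order of $\eta_0,\dots,\eta_k$ is reversed. Hence $\nu_\La(\dd\eta)P_t(\eta,\dd\zeta)$ is symmetric.

\emph{Dissipation.} We may assume that $\rho=f\nu_\La$ has finite entropy. By symmetry, $\rho P_s$ has the density $f_s:=P_sf$. By \eqref{eq:jumps}, $f_s(\eta)$ is jointly measurable, so $\Jcal_\La(\rho P_s|\nu)$ is measurable in $s$. Let $E(s):=\nu_\La[f_s\log f_s]$. If $E(s)<\infty$, apply \eqref{eq:jensen} to $P_h(\eta,\cdot)$ and $f_s$, and integrate over $\eta$:
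\begin{equation}\label{eq:gap}
E(s)-E(s+h)=\iint\nu_\La(\dd\eta)P_h(\eta,\dd\zeta)\,\Psi\big(f_s(\zeta),f_{s+h}(\eta)\big)\ge0.
\end{equation}
Thus $E$ is finite and non-increasing. By Lebesgue's theorem on monotone functions, $E$ is differentiable almost everywhere and $E(0)-E(t)\ge\int_0^t\dd s\,(-E'(s))$. It therefore suffices to show that $-E'(s)\ge\Jcal_\La(\rho P_s|\nu)$ whenever $E'(s)$ exists.

The term $k=0$ of \eqref{eq:jumps} gives $f_{s+h}\ge\e^{-h\lambda}f_s$. Both $f_{s+h}$ and $f_s$ have integral one, so
\[
\nu_\La\big[|f_{s+h}-f_s|\big]=2\nu_\La\big[(f_s-f_{s+h})^+\big]\le2\nu_\La\big[(1-\e^{-h\lambda})f_s\big]\xrightarrow[h\downarrow0]{}0.
\]
Choose a sequence $h\downarrow0$ along which $f_{s+h}\to f_s$ almost everywhere. The term $k=1$ gives $P_h(\eta,\dd\zeta)\ge w_h(\eta,\zeta)\,q(\eta,\dd\zeta)$, and $w_h(\eta,\zeta)/h\to1$. Insert this in \eqref{eq:gap}, divide by $h$ and apply Fatou's lemma along the chosen sequence:
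\[
-E'(s)\ge\iint\nu_\La(\dd\eta)q(\eta,\dd\zeta)\,\Psi\big(f_s(\zeta),f_s(\eta)\big).
\]
By \eqref{eq:balance}, the right-hand side equals $\Jcal_\La(\rho P_s|\nu)$.
\end{proof}

\subsection{Bounding the Fisher information from below}\label{sec:dual}
For $a,c\ge0$, the function $y\mapsto a\,g(y)+c\,g(-y)$ vanishes at $0$ and has derivative $(1+\e^{-y})(a-c\e^y)$. If $a,c>0$, it is thus maximal at $y=\log(a/c)$, where its value is $\Phi(a,c)$. If exactly one of $a,c$ is zero, it tends to $\infty$ as $y\to\log(a/c)=\pm\infty$. In all cases,
\begin{equation}\label{eq:pointwise}
\Phi(a,c)=\sup_{y\in\R}\big\{a\,g(y)+c\,g(-y)\big\}.
\end{equation}
Moreover, if $a+c>0$ and $y_k$ denotes $\log(a/c)$ truncated to $[-k,k]$, then $a\,g(y_k)+c\,g(-y_k)$ is non-negative and increases to $\Phi(a,c)$.

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
By \eqref{eq:palm} and translation invariance, for $u\in\Ucal$,
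\begin{equation}\label{eq:Su}
\mu[S_u]=\mu_o^![g(u)]+\mu[b(o,\cdot)\,g(-u)].
\end{equation}
If $\mu$ has infinite intensity, take $u=\one_{\{N_{\La_2}\le K\}}$. Since $g(1)>0$ and $g(-1)=-\e$, we get $\mu[S_u]\ge g(1)\,\mu_o^!(N_{\La_2}\le K)-\e\,b_+$, which tends to $\infty=\sigma(\mu)$ as $K\uparrow\infty$.

If $\mu$ has finite intensity, the right-hand side of \eqref{eq:Su} is $\tau[a\,g(u)+c\,g(-u)]$, in the notation of \eqref{eq:sigma}. By \eqref{eq:pointwise} and monotone convergence, its supremum over all bounded measurable $u$ is $\sigma(\mu)$. Each such $u$ is the $\tau$-a.e.\ limit of a uniformly bounded sequence of local functions, by martingale convergence. Each bounded $\La_m$-local $u$, $m\ge2$, is in turn the pointwise limit of $u\one_{\{N_{\La_m}\le K\}}\in\Ucal$. By dominated convergence, the supremum over $\Ucal$ is the same.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fisher}]
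Fix $u\in\Ucal$. Let $\La:=\La_n$ and $A:=\bigcup_{z\in Z_n^1}(z+\La_1)$, with $n$ so large that $B_R(x)\subset\La$ for all $x\in A$. Let $\rho=f\nu_\La$ be a probability measure. In the definition of $\Jcal_\La$, restrict $x$ to $A$ and apply \eqref{eq:pointwise} with $y=u(\theta_x\eta)$:
\begin{align*}
\Jcal_\La(\rho|\nu)&\ge\int_A\dd x\int\nu_\La(\dd\eta)\,b^\nu_\La(x,\eta)\Big(f(\eta+\delta_x)\,g\big(u(\theta_x\eta)\big)+f(\eta)\,g\big(-u(\theta_x\eta)\big)\Big)\\
&=\int\rho(\dd\eta)\Big(\int_A\eta(\dd x)\,g\big(u(\theta_x\eta-\delta_o)\big)+\int_A\dd x\,b(x,\eta)\,g\big(-u(\theta_x\eta)\big)\Big)\\
&=\sum_{z\in Z_n^1}\rho[S_u\circ\theta_z].
\end{align*}
The second line uses \eqref{eq:GNZloc} for the first term, and $b^\nu_\La=b$ on $A$ for the second. All integrals converge absolutely, since $S_u$ stays bounded when $g$ is replaced by $|g|$. The resulting inequality is trivially true if $\rho\not\ll\nu_\La$.

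Take $\rho=\mu\Tn_s$. By \eqref{eq:bulk} with $L=1$,
\[
\liminf_{n\uparrow\infty}n^{-d}\Jcal_{\La_n}(\mu\Tn_s|\nu)\ge\mu T_s[S_u].
\]
Take the supremum over $u\in\Ucal$ and apply Lemma~\ref{lem:dual}.
\end{proof}

This completes the proofs of Theorems~\ref{thm:dissipation} and~\ref{thm:attractor}.

\section{Time-stationary measures are Gibbs}\label{sec:stationary}

\begin{proof}[Proof of Corollary~\ref{cor:stationary}]
We saw in the proof of Theorem~\ref{thm:attractor} that the elements of $\GG_\theta$ are reversible. Taking $G=1$ in the definition shows that reversible measures are stationary.

Let $\mu\in\Pcal_\theta$ be stationary. Letting $t\uparrow\infty$ in Lemma~\ref{lem:late}(ii) gives $\mu_\Delta\le M_\Delta=\e^{|\Delta|}b_+^{N_\Delta}\pi_\Delta$ for all $\Delta\Subset\R^d$. In particular, $\mu$ has finite intensity. By the DLR equations and \eqref{eq:insert}, $\nu_\Delta\ge\e^{(1-b_+)|\Delta|}b_-^{N_\Delta}\pi_\Delta$. Hence $\dd\mu_\Delta/\dd\nu_\Delta\le\e^{b_+|\Delta|}(b_+/b_-)^{N_\Delta}$, and
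\[
\II(\mu|\nu)\le b_++\mu[N_{\La_1}]\log(b_+/b_-)<\infty.
\]
Theorem~\ref{thm:attractor} now gives $\mu\in\GG_\theta$.
\end{proof}

\end{document}
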